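\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\vp}{\varphi}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\step}[1]{\smallskip\noindent{\sl #1}}

\title{Classification of Jordan schemes of large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

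\begin{abstract}
Unlike an association scheme, a Jordan scheme may have more relations than points. Muzychuk, Pech and Woldar showed that its rank-to-order ratio is at most $3/2$, and described the schemes of ratio $3/2$ and the regular schemes of ratio $1$. We classify all Jordan schemes of ratio at least $1$. The nonregular ones form five families built from groups and ring-alternative loops, and the second largest ratio is $11/8$. We also prove that a regular Jordan scheme which is not thin has ratio at most $15/16$, and we determine when this bound is attained.
\end{abstract}
\maketitle

\section{Introduction}

Jordan schemes arise when the matrix product in the definition of an association scheme is replaced by the Jordan product. The idea is due to Shah \cite{Sha} and was taken up by Bailey \cite{Bai} and Cameron \cite{Cam}. The first symmetric examples which are not symmetrizations of association schemes were found by Klin, Muzychuk and Reichard \cite{KMR,MRK}. Further ones are due to Hanaki and Yoshikawa \cite{HY} and to Suda \cite{Sud}.

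Let $\rho$ denote the rank of a scheme divided by its order. Association schemes have $\rho\le1$, with equality precisely for groups. Muzychuk, Pech and Woldar \cite{MPW} proved that Jordan schemes have $\rho\le 3/2$, and they classified the thin ones. These are the schemes with $\rho=3/2$, which come from abelian groups, and the regular schemes with $\rho=1$, which come from groups and ring-alternative loops (RA-loops). Their adjacency algebras were then determined by Ohisa and Yanagisawa \cite{OY}. As far as we know, no classification beyond the thin case has appeared.

In this paper we classify the Jordan schemes in the whole range $1\le\rho\le3/2$, with no further hypothesis (Theorem~\ref{main}). The nonregular ones form five families. The principal family contains a scheme for each finite group $\Gamma$ with a subgroup $G$ of index two. This scheme has order $|\Gamma|$, and its rank exceeds its order by the number of involutions in $\Gamma\setminus G$. The other four families have $\rho\le 9/8$. As a consequence, the ratios above $5/4$ are exactly the numbers $\frac54+\frac1{4q}$, $q=1,2,\dots$, of which only the first is covered by \cite{MPW}.

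For regular schemes we show that the classification of \cite{MPW} remains valid under the weaker assumption $\rho>15/16$. This constant is best possible: the regular schemes with $\rho=15/16$ are exactly those obtained from an RA-loop by merging relations in pairs within one coset of the center (Theorem~\ref{gap}).

The paper has three further sections. Section 2 fixes notation and states the known results that we use. Section 3 deals with regular schemes. Section 4 deals with nonregular ones. There we construct the five families and prove that the list is complete, first when a thin relation joins the two halves of the scheme and then when none does.

\section{Background Material}

\subsection{Relations and matrices}\label{basic}
We identify a relation on a finite set $\Omega$ with its $\{0,1\}$-matrix, in such a way that a permutation $a$ acts on the standard basis of $\C^\Omega$ by $ae_\omega=e_{a\omega}$. The identity matrix is written $1$. The support of $xe_\omega$ is the \emph{column} of $x$ at $\omega$. Two matrices \emph{meet} if their supports intersect. A matrix has \emph{valency} $k$ if its entries are nonnegative integers and all its row and column sums are $k$.

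A \emph{Jordan scheme} is a partition $S$ of $\Omega^2$ into \emph{basic relations}, containing $1$ and closed under transposition, whose complex span $\cA$ is closed under $A\star B=\frac12(AB+BA)$. We denote the scheme by $\cA$. Its \emph{order} is $|\Omega|$, its \emph{rank} is $|S|$, and $\rho(\cA)=|S|/|\Omega|$. It is \emph{regular} if every $x\in S$ has a valency $n_x$. Relations of valency one are \emph{thin}.

Recall that $ABC+CBA\in\cA$ for $A,B,C\in\cA$. If $a,b$ are permutations and $a\cA b\subseteq\cA$, then $x\mapsto axb$ permutes $S$, because this map preserves the entrywise product. If $z\in S$ is a permutation of order two commuting with $\cA$, then $(1+z)\cA\subseteq\cA$ defines a Jordan scheme $\cA/z$ on the orbits of $z$.

For a regular scheme we write $T$ for the set of thin basic relations, $X$ for the sum of the other basic relations, and $\nu=|\Omega|-|T|$ for the valency of $X$. We put $T_0=\{a\in T\mid aX=X\}$. The following observations will be used throughout.
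\begin{enumerate}[(R1)]
\item A matrix of valency $2$ in $\cA$ is a nonthin basic relation or a sum of two thin ones. In particular, if $a,b\in T$ and $ab$ meets a nonthin $x\in S$, then $x=ab+ba$.
\item If $Y$ has valency $2$ and contains a permutation $w$, and $zY=Y$ for some $1\ne z\in T$, then $Y=(1+z)w$.
\item If $\nu>0$, then $|T_0|\le\nu$, since $a\mapsto a\beta$ is injective on $T$ for each point $\beta$. An element $a\in T$ lies outside $T_0$ if and only if $ab$ meets $X$ for some $b\in T$.
\item Two elements $a,b\in T$ commute if and only if $a\star b\in T$.
\end{enumerate}

\subsection{Thin schemes and loops}
All loops are finite, and the term RA-loop is reserved for nonassociative loops. Let $\ell_u$ be the left translation by $u$.

\begin{theorem}[{\cite[Proposition 3.9 and Theorem 3.17]{MPW}}]\label{thin}
Up to isomorphism, the regular Jordan schemes with $\nu=0$ are the schemes $(L,\{\ell_u\}_{u\in L})$, where $L$ is a group or an RA-loop. In these schemes $\ell_u\ell_v+\ell_v\ell_u=\ell_{uv}+\ell_{vu}$.
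\end{theorem}

We also need Scott's theorem \cite{Sco}: a bijection $\vp$ between groups with $\vp(uv)\in\{\vp(u)\vp(v),\vp(v)\vp(u)\}$ for all $u,v$ is an isomorphism or an anti-isomorphism.

Call $L$ a \emph{Clifford loop} if it is an RA-loop or a group whose central quotient is $\Z_2^2$. Let $Z$ be its center. Then $L/Z$ is elementary abelian of order $d$, where $d=8$ for RA-loops and $d=4$ for groups, and there is an involution $s\in Z$ with $vu=s(uv)$ whenever $Z,uZ,vZ$ are distinct \cite{CG,JLM}. Identify $L$ with the set $T$ of its left translations. By Theorem~\ref{thin} and (R2), $Z$ commutes with $T$, and the matrix products of $a,b\in T$ satisfy
\begin{equation}\label{cliff}
a^2\in Z,\qquad ba=sab\quad\text{whenever $Z,Za,Zb$ are distinct.}
\end{equation}

\begin{prop}\label{nucleus}
Let $\cA$ be the scheme of an RA-loop and $Y\in\cA$. Then $Y$ commutes with $\cA$ if and only if $(1-s)Y\in\C Z$. This holds whenever $Y\cA\subseteq\cA$.
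\end{prop}
\begin{proof}
Write $Y=\sum_{q\in L/Z}Y_q$, with $Y_q$ in the span of the coset $q$. Conjugation by an element of a nontrivial coset other than $q$ multiplies $Y_q$ by $s$ when $q\ne1$. This gives the first claim. Suppose that $Y\cA\subseteq\cA$ and $q\ne1$. Choose $a,c\in T$ with $q,Za,Zc$ independent. Then $Y_qa$ is the component of $Ya\in\cA$ at the coset $q\cdot Za$, so conjugation by $c$ multiplies it by $s$. But this conjugation multiplies each of $Y_q$ and $a$ by $s$, and so fixes $Y_qa$. Hence $sY_q=Y_q$.
\end{proof}

\subsection{Simple components}\label{simple}
The Hermitian matrices in a Jordan scheme $\cA$ form a formally real Jordan algebra. Hence $\cA=\bigoplus_i\cA_i$, where $\cA_i=E_i\cA$ is simple and the $E_i\in\cA$ are mutually orthogonal Hermitian projections which commute with $\cA$ and have sum $1$ (compare \cite{OY}). Let $\cE_i$ be the associative algebra generated by $\cA_i$. By the classification of simple Jordan algebras and their special representations \cite{JNW,JJ}, one of the following holds.
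\begin{enumerate}[(S1)]
\item $\cA_i=\cE_i$.
\item $\cA_i$ is a \emph{spin factor}: it has a basis consisting of $E_i$ and at least two pairwise anticommuting square roots of $E_i$.
\item For some $l\ge3$, the inclusion $\cA_i\subset\cE_i$ is isomorphic to that of the symmetric matrices in $M_l(\C)$, of the matrices self-adjoint for a symplectic form in $M_{2l}(\C)$, or of the pairs $(A,A^t)$ in $M_l(\C)\oplus M_l(\C)$.
\end{enumerate}
Finally, if $h$ invertible operators with scalar squares anticommute in pairs on a complex space, then $2^{\lfloor h/2\rfloor}$ divides the dimension of that space.

\section{Regular Jordan schemes of large rank}

\subsection{Fusions of loop schemes}
The schemes defined below are close to those of Hanaki and Yoshikawa \cite{HY}, where anticommutation likewise restricts the size of an elementary abelian group.

\begin{definition}
Let $L$ be a Clifford loop and $\Xi$ a set of nontrivial cosets of $Z$. The basic relations of $\cB(L,\Xi)$ are the matrices $(1+s)a$, for $a$ in a coset belonging to $\Xi$, and the remaining thin relations $a$ of $L$.
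\end{definition}

By \eqref{cliff}, the Jordan product of two noncentral thin relations of $L$ lies in $\C Z+(1+s)\C L$, which is contained in $\cB(L,\Xi)$. Also $\cB(L,\Xi)$ is invariant under multiplication by $Z$. Thus it is a regular Jordan scheme, of order $d|Z|$ and rank $(d-|\Xi|/2)|Z|$.

\begin{prop}\label{recog}
Let $\cB$ be a regular Jordan scheme, $P\subseteq T$ an abelian group commuting with $T$, and $z\in P$ an involution. Suppose that
\begin{enumerate}[(i)]
\item $a^2\in P$ for all $a\in T$, and $ba=zab$ whenever $P,Pa,Pb$ are distinct;
\item every nonthin basic relation has the form $(1+z)ab$ with $a,b\in T$;
\item $\nu=k|P|$ with $k\in\{1,2\}$.
\end{enumerate}
Then $\cB\cong\cB(L,\Xi)$, where $Z=P$, $s=z$, $|\Xi|=k$, and $(d,k)$ is $(4,1)$, $(8,1)$ or $(8,2)$.
\end{prop}
\begin{proof}
By (R4), $T$ is a union of cosets of $P$, say $h+1$ of them. If $(1+z)ab$ is basic, then $P,Pa,Pb$ are distinct, so $h\ge2$. The group generated by $T$ acts on the $z$-orbits as an abelian group, and on the $P$-orbits as an elementary abelian $2$-group $Q$. Both actions are transitive by (ii), and hence regular. Distinct cosets $Pa$ give distinct elements $\bar a\in Q$, and $d:=|Q|=1+h+k$.

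Take a character $\chi$ of $P$ with $\chi(z)=-1$. Its eigenspace has dimension $d$ and carries $h$ anticommuting operators with nonzero scalar squares. So $2^{\lfloor(d-3)/2\rfloor}\le d$, which gives $d\le8$ and leaves the three stated pairs.

We now supply the $k$ missing elements of $Q$ one at a time. If $q$ is missing, then $q=\bar a\bar b$ for some $a,b\in T$; for $d=8$ this is because three disjoint pairs of nonidentity elements have product $q$. Identify the $P$-orbits with $Q$. Let $\eta$ be the permutation acting trivially on the orbits in $\langle\bar a,\bar b\rangle$ and as $z$ on the others. It commutes with $P,a,b$, and $c\eta=z\eta c$ for each previously available $c$ with $\bar c\notin\langle\bar a,\bar b\rangle$. Thus $w=\eta ab$ induces $q$ and commutes with $P$, we have $w^2=za^2b^2\in P$, and $cw=zwc$ for every previously available $c\notin P$. We adjoin the coset $Pw$.

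The result is a set $\tilde T$ of $d|P|$ disjoint permutations, closed under inverses and satisfying (i). Every element of the regular group on the $z$-orbits is induced by two members $w,zw$ of $\tilde T$. So each $(1+z)ab$ with $a,b\in\tilde T$ equals $(1+z)w$ for some $w\in\tilde T$. It follows that $\tilde T$ is a thin Jordan scheme, and that the nonthin relations of $\cB$ are the $(1+z)w$ with $w$ in the new cosets. By Theorem~\ref{thin}, $\tilde T$ comes from a group or RA-loop $L$, whose center is $P$. If $d=4$, then $L$ is a group with central quotient $\Z_2^2$. If $d=8$, take $a,b,c\in\tilde T$ with independent images in $Q$. Since $ab$ commutes with $c$, it is not in $\tilde T$. Hence $L$ is an RA-loop.
\end{proof}

\subsection{The gap below one}
Let $\cA$ be regular, of order $n$ and rank $r$, and fix a point $\omega$. Checking on basic relations gives
\begin{equation}\label{iso}
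\langle Ae_\omega,Be_\omega\rangle=\tfrac1n\tr(B^*A)\qquad(A,B\in\cA).
\end{equation}
So $U_i=\cA_ie_\omega$ is a subspace of dimension $r_i=\dim\cA_i$ in the range of $E_i$, whose dimension we denote by $n_i$. Call $i$ \emph{bad} if $U_i$ is not $\cA$-invariant.

\begin{prop}\label{bad}
If $i$ is bad, then $r_i\le\frac78n_i$. In case of equality $\cA_i$ is a spin factor, $r_i=7$ and $n_i=8$.
\end{prop}
\begin{proof}
In case (S1) the index $i$ is not bad. In case (S2) we have $n_i>r_i$, and $2^{\lfloor(r_i-1)/2\rfloor}$ divides $n_i$. For $r_i\le7$ the first fact suffices. For $r_i=8$ we get $n_i\ge16$, and for $r_i\ge9$ we have $2^{\lfloor(r_i-1)/2\rfloor}>\frac87r_i$.

In case (S3), commutators of elements of $\cA_i$ span, respectively, $\mathfrak{so}_l$, $\mathfrak{sp}_{2l}$, or the pairs $(A,-A^t)$ with $\tr A=0$. Hence the span of all products $AB$ with $A,B\in\cA_i$ contains every commutator of $\cE_i$. By \eqref{iso}, the functional $Y\mapsto\langle Ye_\omega,e_\omega\rangle$ on $\cE_i$ vanishes on commutators. So $Ye_\omega=0$ if and only if $Y^*e_\omega=0$, and the annihilator of $e_\omega$ in $\cE_i$ is a two-sided ideal. Since $i$ is bad, $\dim\cE_ie_\omega>r_i$, which forces this ideal to be zero. Thus $n_i$ is at least $l^2$, $4l^2$ or $2l^2$, while $r_i$ is $l(l+1)/2$, $l(2l-1)$ or $l^2$. In each case $r_i\le\frac23n_i$.
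\end{proof}

\begin{theorem}\label{gap}
A regular Jordan scheme $\cA$ which is not thin satisfies $\rho(\cA)\le15/16$. Equality holds if and only if $\cA\cong\cB(L,\Xi)$ for an RA-loop $L$ and $|\Xi|=1$.
\end{theorem}
\begin{proof}
The stated schemes have ratio $15/16$. Suppose that $\nu>0$ and $r\ge15n/16$. Since $n-r=\sum_x(n_x-1)\ge\nu/2$, we have $\nu\le n/8$.

\step{The inequality.} The space $U=\cA e_\omega=\bigoplus U_i$ consists of the functions which are constant on the column at $\omega$ of each basic relation. Take distinct points $\beta,\beta'$ in one such column and put $v=e_\beta-e_{\beta'}\in U^\perp$. As $|T|>2\nu$, some $a\in T$ sends both $\beta$ and $\beta'$ into $T\omega$. Then $av\in U$.

Let $E$ be the sum of the $E_i$ with $i$ bad. The space $(1-E)U$ is $\cA$-invariant, so $(1-E)v=a^{-1}(1-E)av\in U$. But $E$ preserves $U^\perp$, and therefore $(1-E)v=0$. The projection $E\in\cA$ has a constant diagonal entry $\epsilon=\frac1n\tr E$, and all its entries have modulus at most $\epsilon$. Hence
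\[
2=\langle Ev,v\rangle=2\epsilon-2\operatorname{Re}E_{\beta\beta'}\le4\epsilon .
\]
Proposition~\ref{bad} now gives $n-r=\sum_i(n_i-r_i)\ge\epsilon n/8\ge n/16$.

\step{The case of equality.} We have obtained $r=15n/16$. Thus $\epsilon=\frac12$ and $E_{\beta\beta'}=-\frac12$. There are $n/16$ bad components, all of them spin factors, and $U^\perp$ lies in the range of $E$. Each column of $E$ has squared norm $\frac12$, so the column at $\beta'$ has only two nonzero entries. Hence $E=\frac12(1-z)$, where $z\in T$ is an involution commuting with $\cA$. As $z$ acts on $U^\perp$ by $-1$, every nonthin basic relation $x$ has $n_x=2$ and $zx=x$. In particular $\nu=n/8$. Since $|T|>\nu$, each such $x$ meets a product $ab$ of thin relations, and then $x=(1+z)ab$.

If $a\in T\setminus T_0$, then $ba=zab$ for some $b\in T$, by (R1)--(R3). So $\tr(E_ia)=0$ for every bad $i$. The matrices $Ea$ $(a\in T)$, taken up to sign, form an orthogonal basis of $E\cA$. Therefore the $n/16$ bad idempotents $E_i$ lie in the span of $ET_0$, which has dimension $|T_0|/2\le n/16$. Consequently $P:=T_0$ has $\nu$ elements, and $EP$ has the same span $\mathcal Z$ as these idempotents. For $p\in P$ and $a\in T$ we get $E(pa-ap)=0$, that is, $pa+zap=ap+zpa$. Since $pa$ and $zpa$ are disjoint, $pa=ap$. So $P$ commutes with $T$, and it is a group by (R4).

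The Jordan product of two traceless elements of a spin factor is scalar. Thus $E(ab+ba)\in\mathcal Z$ for $a,b\in T\setminus P$. Taking $b=a$ gives $a^2\in P$. If $Pa\ne Pb$, then $ab+ba$ meets no element of $P$, so $E(ab+ba)=0$ and $ba=zab$. Proposition~\ref{recog} applies with $k=1$ and $d=8$.
\end{proof}

\section{Nonregular Jordan schemes of large rank}

\subsection{Block form}
Let $\cA$ be nonregular. By \cite[Proposition 2.2]{MRK}, the point set splits into halves $\Omega_0,\Omega_1$ of the same size $m$. Each basic relation is either regular and contained in $\Omega_0^2\cup\Omega_1^2$, or is contained in one off-diagonal block and has a valency there. Thus
\[
\cA=\left\{\begin{bmatrix}A&C\\D&\vp(A)\end{bmatrix}\;\middle|\;A\in\cB,\ C\in\cH,\ D\in\cH^t\right\}.
\]
Here $\cB$ and $\cB'=\vp(\cB)$ are regular Jordan schemes on $\Omega_0$ and $\Omega_1$. The linear bijection $\vp$ preserves basic relations, valencies, traces, transposition and $\star$. The rank of $\cA$ is $\dim\cB+2\dim\cH$.

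The next proposition is in the spirit of the coordinatization theorems for Jordan algebras \cite{Jac}.

\begin{prop}\label{block}
Let $A\in\cB$, $C\in\cH$ and $D\in\cH^t$, and put $Y=CD$.
\begin{enumerate}[(a)]
\item $AC+C\vp(A)\in\cH$. Also $Y$ and $C\vp(A)D$ lie in $\cB$, and their images under $\vp$ are $DC$ and $DAC$.
\item $AY,YA\in\cB$, with $\vp(AY)=\vp(Y)\vp(A)$ and $\vp(YA)=\vp(A)\vp(Y)$.
\item Suppose that all basic relations in $\cH$ have valency $2$, and fix $\omega\in\Omega_1$. Let $\pi$ be the involution of $\Omega_0$ whose orbits are the columns of these relations at $\omega$. Then $C\vp(A)e_\omega=\pi ACe_\omega$.
\end{enumerate}
\end{prop}
\begin{proof}
{\sl Proof of (a):} Let $\hat A,\hat C,\hat D$ be the corresponding elements of $\cA$, and compute $\hat A\star\hat C$, $\hat C\star\hat D$ and $\hat C\hat A\hat D+\hat D\hat A\hat C$.

\step{Proof of (b):} By (a), $AY=(AC+C\vp(A))D-C\vp(A)D$ lies in $\cB$, and its image is $D(AC+C\vp(A))-DAC=DC\vp(A)$. Transposition gives the statement on $YA$.

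\step{Proof of (c):} The matrices $DAC$ and $DC\vp(A)=\vp(ACD)$ lie in $\cB'$ and have the same trace. So they have the same $(\omega,\omega)$-entry. As $D$ is arbitrary, $(AC-C\vp(A))e_\omega$ is orthogonal to $\cH e_\omega$, and is therefore negated by $\pi$. By (a), $(AC+C\vp(A))e_\omega$ is fixed by $\pi$.
\end{proof}

\begin{definition}
Let $\cB$ be a regular Jordan scheme and $\vp$ a permutation of its basic relations which preserves $\star$ and transposition and satisfies $\vp^2=\id$. Let $\cH$ be the fixed space of $\vp$. The pair $(\cB,\vp)$ is \emph{admissible} if, for all $A\in\cB$ and $C\in\cH$,
\begin{equation}\label{adm}
AC,\,CA\in\cB,\qquad\vp(AC)=C\vp(A),\qquad\vp(CA)=\vp(A)C.
\end{equation}
We then put
\[
\cJ(\cB,\vp)=\left\{\begin{bmatrix}A&C\\D&\vp(A)\end{bmatrix}\;\middle|\;A\in\cB,\ C,D\in\cH\right\}.
\]
\end{definition}

For $\vp=\id$, admissibility means that $\cB$ is a commutative association scheme, and we recover the construction of \cite[Section 3.1]{MPW}.

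\begin{prop}\label{normal}
The nonregular Jordan schemes with a thin relation between the two halves are exactly the $\cJ(\cB,\vp)$ with $(\cB,\vp)$ admissible. If $\vp$ fixes $f$ basic relations, the rank is $2\dim\cB+f$.
\end{prop}
\begin{proof}
By \eqref{adm}, $AC+C\vp(A)$ and $DA+\vp(A)D$ lie in $\cH$, and $\vp(CD)=DC$, for $C,D\in\cH$. So $\cJ(\cB,\vp)$ is a Jordan scheme. The rank follows from $2\dim\cH=\dim\cB+f$.

Conversely, identify the halves by means of any thin relation between them. Then $1\in\cH\cap\cH^t$. By Proposition~\ref{block}(a), $\cH$ is contained in $\cB$ and fixed pointwise by $\vp$, and $A+\vp(A)\in\cH$ for all $A\in\cB$. Hence $\cB'=\cB$, $\vp^2=\id$, and $\cH=\cH^t$ is the whole fixed space. Proposition~\ref{block}(b) with $D=1$ gives \eqref{adm}.
\end{proof}

\subsection{Five families}\label{families}
We need three constructions.

First, let $G$ be a subgroup of index two in a finite group $\Gamma$, which acts on itself by left multiplication. Let $\varepsilon_0,\varepsilon_1$ be the diagonal relations on $G$ and $\Gamma\setminus G$. The relations $\gamma\varepsilon_j$ form a coherent configuration with the involutory anti-automorphism $\gamma\varepsilon_j\mapsto\varepsilon_{1-j}\gamma^{-1}$. Its fixed space is a Jordan scheme $\cJ(\Gamma,G)$ with basic relations
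\[
g\varepsilon_0+g^{-1}\varepsilon_1\quad(g\in G),\qquad(\gamma\cup\gamma^{-1})\varepsilon_j\quad(\gamma\notin G,\ j=0,1).
\]

Second, let $N$ be a normal subgroup of a group $P$, and let $G$ be a group containing $P/N$. Let $P$ act freely on a set whose $N$-orbits are identified with the elements of $G$, with $P$ acting on them by left multiplication. The elements of $P$, together with the relations $\{(\alpha,\beta)\mid N\alpha=\gamma\cdot N\beta\}$ for $\gamma\in G\setminus(P/N)$, form an association scheme $W(P,N,G)$. This is a wedge product in the sense of \cite{Muz}. We call $(|N|,|G:P/N|)$ its \emph{type}. Its anti-automorphisms are given by pairs of anti-automorphisms of $P$ and $G$ which agree on $P/N$ (with $N$ preserved, when $G\ne P/N$).

Third, let each of $L,L'$ be a group or an RA-loop, and let $\vp:L\to L'$ be a bijection with $\{\vp(uv),\vp(vu)\}=\{\vp(u)\vp(v),\vp(v)\vp(u)\}$ for all $u,v$. Let $z\in L$ be a central involution such that $F=L/\langle z\rangle$ is an abelian group. Then $\vp$ identifies $F$ with $L'/\langle\vp(z)\rangle$. On the disjoint union of $L$ and $L'$ take the relations $\diag(\ell_u,\ell_{\vp(u)})$, the relations $C_\gamma=\{(u,v)\in L\times L'\mid\bar u=\gamma\bar v\}$ for $\gamma\in F$, and the transposes $C_\gamma^t$. We have $\ell_uC_\gamma=C_{\bar u\gamma}=C_\gamma\ell_{\vp(u)}$ and $\vp(C_\gamma C_\delta^t)=C_\delta^tC_\gamma$, where $C_\gamma C_\delta^t=2\sum_{\bar u=\gamma\delta^{-1}}\ell_u$. So these relations form a Jordan scheme $\cJ(L,L',\vp,z)$.

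The five families are as follows.
\begin{enumerate}[(I)]
\item $\cJ(\Gamma,G)$. Here $\rho=1+i/|\Gamma|$, where $i$ is the number of involutions in $\Gamma\setminus G$.
\item $\cJ(W,\vp)$, where $W=W(P,N,G)$ has type $(2,2)$ and $\vp$ is an anti-automorphism of $W$ with $\vp^2=\id$ which fixes $f\ge|P|$ basic relations. Here $\rho=\frac34+\frac f{4|P|}\le\frac98$.
\item $\cJ(\cB(L,\Xi),\vp)$, where $\vp$ fixes $Z$ pointwise and multiplies every other basic relation by $s$, and $(d,|\Xi|)$ is $(4,1)$, $(8,0)$, $(8,1)$ or $(8,2)$. Here $\rho$ is $\frac{17}{16}$, $\frac{17}{16}$, $\frac{33}{32}$ or $1$, respectively.
\item $\cJ(\cB,\id)$, where $\cB$ is either $W(P,N,G)$ of type $(3,2)$ or $(2,3)$ with $P$ and $G$ abelian, or the direct product of the thin scheme of an abelian group with the rank two scheme on three points. Here $\rho=1$.
\item $\cJ(L,L',\vp,z)$. Here $\rho=1$.
\end{enumerate}

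The pairs in (II) and (IV) are clearly admissible. In (III), for any $\Xi$, the fixed space of $\vp$ is $\C Z+(1+s)\C L$. It commutes with $\cB(L,\Xi)$, and admissibility follows from \eqref{cliff}. Here $f=(1+|\Xi|/2)|Z|$, so that
\begin{equation}\label{ratio}
\rho=1+\frac{2-|\Xi|}{4d}.
\end{equation}
The other ratios are obtained by counting basic relations.

\begin{prop}\label{groupoid}
Let $\cC$ be a coherent configuration with two fibers, each of whose basic relations is a bijection from a fiber onto a fiber. Let $\theta$ be an involutory anti-automorphism of $\cC$ which permutes the basic relations and interchanges the fibers. Then the fixed space of $\theta$ is a scheme in family {\rm(I)}.
\end{prop}
\begin{proof}
The map $\iota(y)=\theta(y)^t$ is an involutory automorphism interchanging the fibers. The sums $y+\iota(y)$, with $y$ basic, are the permutations in $\cC$ fixed by $\iota$. They form a regular group $\Gamma$, in which the stabilizer $G$ of a fiber has index two. The basic relations of $\cC$ are the $\gamma\varepsilon_j$, and $\theta(\gamma)=\gamma^{-1}$ for $\gamma\in\Gamma$.
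\end{proof}

\subsection{Schemes with a thin relation between the halves}

\begin{prop}\label{withthin}
If $(\cB,\vp)$ is admissible and $\rho(\cJ(\cB,\vp))\ge1$, then $\cJ(\cB,\vp)$ belongs to one of the families {\rm(I)--(IV)}.
\end{prop}
\begin{proof}
The symbols $T,T_0,X,\nu$ refer to $\cB$, and ``fixed'' means fixed by $\vp$. Let $P$ be the group generated by the fixed thin relations, and put $g=|P|$. By \eqref{adm}, $P\subseteq T_0$, multiplication by $P$ on either side permutes the basic relations, and
\[
\vp(pA)=\vp(A)\vp(p),\qquad\vp(Ap)=\vp(p)\vp(A)\qquad(p\in P,\ A\in\cB).
\]
The columns of $X$ are unions of $P$-orbits, so $g$ divides $\nu$.

\step{Step 1: Counting.} Let $f_T\le g$ be the number of fixed thin relations. Put $\delta_x=1$ if $x$ is fixed and $\delta_x=0$ otherwise. By Proposition~\ref{normal}, rank minus order equals
\[
f_T-\sum_{x\text{ nonthin}}(2n_x-2-\delta_x).
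\]
Each summand is at least $2n_x-3\ge n_x/2$. Hence $\nu\in\{0,g,2g\}$.

Suppose $\nu=g$. The sum of a left or right $P$-orbit of relations has valency at least $g$, so $P$ is transitive on the nonthin relations from either side. The left stabilizer $N$ of such a relation $x$ has order $n_x$. It also stabilizes each $xp$, so it does not depend on $x$ and is normal in $P$. The count gives $(2|N|-3)g/|N|\le f_T$. Thus either $|N|=2$, or $|N|=3$ and all elements of $P$ and all nonthin relations are fixed.

Suppose $\nu=2g$. Then all elements of $P$ are fixed, and all nonthin relations are fixed and have valency $2$. By \eqref{adm}, $P$ is abelian and commutes with them. Either $P$ acts regularly on the $g$ nonthin relations (the \emph{free case}), or it has two orbits $Px_1,Px_2$ with stabilizers of order two. In the latter case the sum $X_j$ of the orbit $Px_j$ has valency $g$, and each of its columns is a $P$-orbit.

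\step{Step 2: The case $\nu=0$.} Let $L$ be the loop of $\cB$. If $L$ is a group and $\vp$ is an anti-automorphism, apply Proposition~\ref{groupoid} to $M_2(\cB)$ and
\[
\theta:\begin{bmatrix}A&C\\D&B\end{bmatrix}\mapsto\begin{bmatrix}\vp(B)&\vp(C)\\\vp(D)&\vp(A)\end{bmatrix}.
\]
This gives (I). By Scott's theorem, the only other possibility for a group is that $L$ is nonabelian and $\vp$ is an automorphism. Then \eqref{adm} makes every $a+\vp(a)$ central, so a noncentral $a$ has conjugacy class $\{a,\vp(a)\}$. For noncommuting $a,b$ we get $\vp(a)=b^{-1}ab$, $\vp(b)=a^{-1}ba$ and $\vp(ab)=ba$. Now $\vp(ab)=\vp(a)\vp(b)$ forces $ab=ba$, a contradiction.

If $L$ is an RA-loop, Proposition~\ref{nucleus} applied to $a+\vp(a)$ gives $\vp(a)=sa$ for all $a\notin Z$. Hence $\vp(Z)=Z$, and $spa=\vp(p\star a)=\vp(p)sa$ shows that $\vp(p)=p$ for $p\in Z$. This is (III) with $\Xi=\emptyset$. From now on $\nu>0$.

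\step{Step 3: In the free case, some nonthin relation $y$ satisfies $y^2=2+y$.} Let $x$ be nonthin. Since $x^t\in Px$, the matrix $xx^t=x^tx$ is fixed. Write it as $2+y$, where $y$ is symmetric of valency $2$ with zero diagonal. Suppose that $y$ meets some $a\in T$. Then $ax\in\cB$ meets $x$, so $ax=x$. Thus $a$ interchanges the two points of each column of $x$, and $y=2a$. So $a$ is fixed and lies in $P$, contrary to freeness. By (R1), $y$ is a nonthin basic relation. Hence $y\in Px$ and $y^2=yy^t=xx^t=2+y$. In other words, $K=1+y$ is an equivalence relation with classes of size three.

\step{Step 4: The case $T=T_0$.} Here $|T|\le\nu$ by (R3). For a basic relation $x$ and $p,q\in P$, the product $(qx)(px)=q(xpx)$ lies in $\cB$, and its image is $\vp(px)\vp(qx)$. So the product of two basic relations lies in $\cB$, and is reversed by $\vp$, whenever they are in the same left $P$-orbit, or one of them is in $P$, or one of them is fixed. By Step 1 this covers all pairs. Thus $\cB$ is an association scheme and $\vp$ is an anti-automorphism.

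Suppose $|T|=\nu$. The argument of Step 1, applied to the group $T$, gives a normal subgroup $N$ which stabilizes every nonthin relation and has order equal to their common valency. The scheme induced on the $N$-orbits is thin, so it comes from a group $G$, and $\cB=W(T,N,G)$ has type $(|N|,2)$. If $|N|=2$ we have (II), where $f\ge|T|$ is the condition $\rho\ge1$. If $|N|=3$, then $T=P$ and $\vp=\id$, and we have (IV).

Otherwise $T=P$, $\nu=2g$ and $\vp=\id$. So $\cB$ is commutative and $P$ has three orbits on points. In the free case each class of $K$ is a transversal of these orbits, and $\cB$ is the direct product in (IV). In the remaining case $X_1$ permutes the three orbits cyclically. Then $X_2=X_1^t$, all nonthin relations have the same stabilizer $N$, and $\cB$ is a wedge product of type $(2,3)$, as in (IV).

\step{Step 5: The case $T\ne T_0$.} Let $c\in T\setminus T_0$, and choose $b\in T$ such that $cb$ meets a nonthin relation $x$. By (R1) and \eqref{adm},
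\begin{equation}\label{split}
x=cb+bc=(c+\vp(c))b.
\end{equation}
In particular the nonthin relations have valency $2$, and $b\notin T_0$.

We first exclude the free case. Multiplying $c$ by an element of $P$, we may assume that $x$ is the relation $y$ of Step 3. For $a\in T$ we have $aya\in Py$. Multiplying $aya$ by its transpose gives $ay^2a^{-1}=y^2$, so $a$ commutes with $K$. By \eqref{split}, $K\vp(c)=Kc$. Hence $\vp(cK)=K\vp(c)=cK$, and the transpose $c^{-1}K$ is fixed too. Since $c^{-1}y\in\cB$ contains $b$, the matrix $c^{-1}K$ is a sum of three distinct thin relations. The involution $\vp$ fixes one of them, say $p\in P$. But then $c^{-1}K=pK=p+py$ contains a nonthin basic relation, a contradiction.

So the stabilizer of $x$ in $P$ is generated by an involution $z$. By \eqref{split} and (R2),
\begin{equation}\label{sign}
x=(1+z)cb,\qquad bc=zcb,\qquad\vp(c)=zc.
\end{equation}
For $p\in P$, the relation $px$ has the same stabilizer, by Step 1. Thus $zpc=\vp(pc)=zc\vp(p)$. So $\vp$ acts on $P$ by conjugation, as well as being an anti-automorphism. Therefore $P$ is abelian. Since it is generated by fixed elements, it is fixed pointwise, and so $c$ commutes with $P$. Also $\vp(c^2)=c^2$, whence $c^2\in P$. All this applies to every element of $T\setminus T_0$, with the involution belonging to a suitable $x$.

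We claim that
\begin{equation}\label{claim}
\text{every nonthin relation lies in $(1+z)TT$, and }\vp(a)=za\text{ for all }a\in T\setminus P.
\end{equation}
If $\nu=g$, then $T_0=P$, and this has been proved. Let $\nu=2g$ and $x=x_1$. Suppose that $c^{-1}x_2\in\cB$ is basic. Then $c^{-1}X_2$ is $X_2$ or $X_1$. In the first case $c$ preserves the $P$-orbits, so $c\in P$. In the second, $X_2=cX_1$ contains the thin relation $c^2b$. Both are impossible. So $c^{-1}x_2$ contains a thin relation, and \eqref{sign} applies to $c$ and $x_2$. Hence $x_2$ also has stabilizer $\langle z\rangle$ and lies in $(1+z)TT$. It remains to treat $a\in T_0\setminus P$.

Each $u\in T\setminus T_0$ commutes with each nonthin relation $x'$. Indeed, if $u^{-1}x'$ contains a thin relation, this follows from \eqref{sign}. Otherwise $u^{-1}x'$ is nonthin and therefore fixed, which gives $u^{-1}x'=x'\vp(u)^{-1}=x'u^{-1}$. Consequently $x_1^t=(1+z)b^{-1}c^{-1}$ commutes with all nonthin relations. For $a\in T_0\setminus P$ we have $ax_1=px_2$ with $p\in P$, and so $2a(1+z)=px_2x_1^t$. The right side is fixed, by \eqref{adm}, and is invariant under left multiplication by $z$. Thus $(1+z)a$ is fixed. As $a$ is not fixed, $\vp(a)=za$. This proves \eqref{claim}.

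As before, \eqref{claim} implies that every $a\in T$ commutes with $P$ and has $a^2\in P$. If $P,Pa,Pa'$ are distinct cosets in $T$, then $aa'+a'a$ is fixed and meets no element of $P$. So it is a nonthin basic relation or equals $w+\vp(w)=(1+z)w$ with $w\in T$. Either way it is $z$-invariant, and $a'a=zaa'$ by (R2). Proposition~\ref{recog} and \eqref{claim} now give (III).
\end{proof}

\subsection{Schemes without a thin relation between the halves}

\begin{prop}\label{nothin}
Let $\cA$ be nonregular with $\rho(\cA)\ge1$, and suppose that no basic relation in $\cH$ is thin. Then $\cA$ belongs to family {\rm(I)} or {\rm(V)}.
\end{prop}
\begin{proof}
We have $\dim\cB\le m$ and $\dim\cH\le m/2$, so equality holds in both. Thus $\cB,\cB'$ are the thin schemes of loops $L,L'$, and all basic relations in $\cH$ have valency $2$.

\step{Step 1: If a central involution $z\in L$ satisfies $zC=C$ for all $C\in\cH$, then $\cA$ is in {\rm(V)}.} By (R4), $z'=\vp(z)$ is central in $L'$. For basic $C$ we have $CC^t=2(1+z)$. Hence $C^tC=2(1+z')$ and $Cz'=C$. So $\zeta=\diag(z,z')$ commutes with $\cA$, and all relations of $\cA/\zeta$ are thin. Apply Proposition~\ref{normal} to this quotient, identifying its halves by the image of $C$. The resulting involution fixes every relation. Therefore $L/\langle z\rangle$ is an abelian group, $aC=C\vp(a)$ for all $a\in L$, and the basic relations in $\cH$ are the $aC$. Choosing $C$ to join the identity elements of $L$ and $L'$, we obtain $\cJ(L,L',\vp,z)$.

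\step{Step 2: $L,L'$ are groups and $\vp$ is an anti-isomorphism.} Take $\omega$ and $\pi$ as in Proposition~\ref{block}(c). By part (a) of that proposition, $\cB\cH$ and $\cH\cB'$ have the same span $M$. For $Y=\sum C_j\vp(A_j)\in M$ and $g\in L$, part (c) gives
\[
Y\vp(g)e_\omega=\sum C_j\vp(gA_j)e_\omega=\pi g\sum A_jC_je_\omega=\pi g\pi Ye_\omega.
\]
Apply this to $Y$ and to $hY$, where $h\in L$. We see that the commutator of $h$ and $\pi g\pi$ fixes $Me_\omega$ pointwise. So it preserves each edge of the regular graph on $\Omega_0$ with edges $k\{\alpha,\pi\alpha\}$, where $k\in L$ and $\alpha\in\Omega_0$.

If this graph has degree one, then $L$ commutes with $\pi$, and each column $C\vp(k)e_\omega=\pi kCe_\omega$ of a basic relation $C$ is a $\pi$-orbit. Hence $\pi C=C$ and $CC^t=2(1+\pi)$. Thus $\pi\in L$, and Step 1 applies.

Otherwise each vertex is the intersection of two edges, so $\pi L\pi$ commutes with $L$. For $\alpha\in\Omega_0$ define a bijection $y_\alpha:\Omega_1\to\Omega_0$ by $y_\alpha(\vp(g)\omega)=\pi g\pi\alpha$. Then
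\[
hy_\alpha=y_{h\alpha},\qquad y_\alpha\vp(h)=y_{\pi h\pi\alpha}\qquad(h\in L).
\]
It follows that $L$, $L'$, the $y_\alpha$ and their transposes form a coherent configuration. It also follows that the involution $h\leftrightarrow\vp(h)$, $y_\alpha\mapsto y_{\pi\alpha}$, $y_\alpha^t\mapsto y_{\pi\alpha}^t$ is an anti-automorphism of it. By Proposition~\ref{block}(c), the basic relations in $\cH$ are the $y_\alpha+y_{\pi\alpha}$. So $\cA$ is the fixed space, and Proposition~\ref{groupoid} gives (I).

\step{Step 3: A commutator identity.} By Scott's theorem, after interchanging the halves if necessary, two cases remain: $\vp$ is an isomorphism of nonabelian groups, or $L$ is an RA-loop. In both cases $\cH\cH^t$ commutes with $\cB$, by Proposition~\ref{block}(b) together with, in the second case, Proposition~\ref{nucleus}. By Proposition~\ref{block}(b) again, $\cH^t\cH$ commutes with $\cB'$. Writing $[A,B]=AB-BA$, we claim that
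\begin{equation}\label{comm}
[A,B]\,C=C\,[\vp(A),\vp(B)]\qquad(A,B\in\cB,\ C\in\cH).
\end{equation}
We may assume that $C$ is basic. Put $Y=CC^t$ and $\psi(A)=C\vp(A)C^t$. Then $\psi(A)+AY=(AC+C\vp(A))C^t$ commutes with $\cB$, so $[\psi(A),\psi(B)]=Y^2[A,B]$. On the other hand, $\psi(A)\psi(B)=YC\vp(A)\vp(B)C^t$. Thus the difference $V$ of the two sides of \eqref{comm} satisfies $YVC^t=0$. Since $CC^t$ and $C^tC$ commute with $\cB$ and $\cB'$, the range of $V$ lies in that of $C$, and $V$ vanishes on $\ker C$. Hence $V=0$.

\step{Step 4: $\vp$ is an isomorphism of nonabelian groups.} Put $K=[A,B]$. By \eqref{comm}, $KC=C\vp(K)$, so $KC\in\cH$. Then $KCC^t=[ACC^t,B]$ is a central commutator in the semisimple algebra $\C L$, and is therefore zero. For basic $C$ this gives $KC=0$. So the commutator subgroup of $L$ preserves each column of $C$. As it acts freely, it has order two, and Step 1 applies.

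\step{Step 5: $L$ is an RA-loop.} Put $s'=\vp(s)$. By (R4), for $p\in Z$ the element $\vp(p)$ is central and $\vp(pa)=\vp(p)\vp(a)$. Take noncommuting $a,b\in L$. Since $ab+ba$ is $s$-invariant, (R2) gives $\vp(b)\vp(a)=s'\vp(a)\vp(b)$. Apply \eqref{comm} to the pair $(pa,b)$ and then to $(b^{-1},a^{-1})$. Cancelling a factor $2$, we obtain
\[
(1-s)pC=C(1-s')\vp(p)\qquad(p\in Z,\ C\in\cH).
\]
In particular $sC=Cs'$, so $s$ permutes the basic relations in $\cH$. Moreover, let $\chi$ be a character of $Z$ with $\chi(s)=-1$, and let $E_\chi\in\C Z$ be its idempotent. Then $E_\chi C=C\vp(E_\chi)\in\cH$.

For $C,D\in E_\chi\cH$, the matrix $CD^*$ commutes with $\cB$, so it is a multiple of $E_\chi$ by Proposition~\ref{nucleus}. If $C\ne0$, then $C^*C=\vp(CC^*)$ is a nonzero multiple of $\vp(E_\chi)$, and hence $CD^*=0$ implies $D=0$. Thus $\dim E_\chi\cH\le1$, and $\dim(1-s)\cH\le|Z|/2=m/16$. Consequently $s$ fixes at least $m/2-m/8=3m/8$ basic relations in $\cH$.

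These relations become thin in $\cA/\zeta$, where $\zeta=\diag(s,s')$. By Proposition~\ref{normal}, this quotient is $\cJ(\C F,\sigma)$, where $F=L/\langle s\rangle$ is abelian of order $m/2$ and $\sigma$ is an automorphism of $F$ with at least $3m/8>|F|/2$ fixed points. So $\sigma=\id$, and $s$ has $m/2$ orbits on the $m/2$ basic relations in $\cH$. Step 1 applies with $z=s$.
\end{proof}

\subsection{The classification}
Combining Theorem~\ref{thin} with Propositions~\ref{normal}, \ref{withthin} and \ref{nothin}, and recalling that a regular scheme has $\rho\ge1$ only if it is thin, we arrive at our main result.

\begin{theorem}\label{main}
The rank of a Jordan scheme is at least its order if and only if the scheme is isomorphic to one of the following:
\begin{enumerate}[(a)]
\item the thin regular scheme of a group or an RA-loop;
\item a nonregular scheme in one of the families {\rm(I)--(V)} of Subsection~\ref{families}.
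\end{enumerate}
\end{theorem}

\begin{cor}
Every Jordan scheme with $\rho>9/8$ is isomorphic to some $\cJ(\Gamma,G)$. The values of $\rho$ greater than $5/4$ are exactly the numbers $\frac54+\frac1{4q}$, where $q$ is a positive integer. In particular, the second largest value is $11/8$.
\end{cor}
\begin{proof}
The first statement follows from the ratios listed in Subsection~\ref{families}. If $\rho(\cJ(\Gamma,G))>1$, then $\Gamma\setminus G$ contains an involution $\tau$, and $\rho=1+i/(2|G|)$, where $i$ is the number of elements of $G$ inverted by $\tau$. By the theorem of Liebeck and MacHale \cite{LM}, if an automorphism of a finite group inverts more than half of its elements, then the proportion inverted is $(q+1)/(2q)$ for some positive integer $q$. Each $q$ occurs: take $G$ dihedral of order $4q$ and $\Gamma=G\times\Z_2$, so that $i=2q+2$.
\end{proof}

\begin{remark}
The five families are not disjoint, and we have not decided which parameters give isomorphic schemes. Nor do we classify the nonregular schemes with $\rho<1$. Theorem~\ref{gap} does not extend to them, since by \eqref{ratio} the construction in (III) with $d=8$ and $|\Xi|=3$ has ratio $31/32$.
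\end{remark}

\end{document}
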